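\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Out}{\operatorname{Out}}

\begin{document}

\title{Element orders satisfy a cubic $\rho$--$\sigma$ bound in every finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $G$, let $\rho(G)$ be the number of primes dividing $|G|$, and let $\sigma(G)$ be the largest number of primes dividing the order of a single element. The {\em $\rho$--$\sigma$ problem for element orders} asks how large $\rho(G)$ can be in terms of $\sigma(G)$. The answer is linear for solvable groups, by a theorem of Keller, but for arbitrary groups it was known only to lie between quadratic and quartic. We prove that $\rho(G)\leqslant 12\sigma(G)^3$ for every finite group $G$. Assuming Schinzel's Hypothesis~H, we also prove that cubic growth is attained.
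\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Given a finite group $G$ and $g\in G$, write $\pi(G)$ and $\pi(g)$ for the sets of primes dividing their orders, and put
\[
\rho(G)=|\pi(G)|,\qquad \sigma(G)=\max_{g\in G}|\pi(g)|.
\]
Let $R(n)$ be the largest value of $\rho(G)$ over the finite groups with $\sigma(G)\leqslant n$, and let $s(n)$ be the largest value over the solvable ones. The {\em $\rho$--$\sigma$ problem for element orders}, modelled on Huppert's question about character degrees, asks how quickly these functions grow.

Table~\ref{tab:known} collects the main upper bounds. The function $s(n)$ has been known to grow linearly since the work of Keller~\cite{Keller} in 1995; see Jabara and Keller~\cite{JK} for recent progress on the constant. The order of growth of $R(n)$ has remained open. Symmetric groups and the prime number theorem give $R(n)\geqslant(\frac14+o(1))n^2$. Moret\'o~\cite{Moreto} obtained an essentially cubic bound for simple groups, but his bound for arbitrary groups and its later refinements~\cite{BKT,HY} have degree four. In this note we lower the degree to three, using the classification of the finite simple groups.

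\begin{theorem}\label{thm:upper}
If $G$ is a finite group and $n=\sigma(G)$, then
\[
\rho(G)\leqslant 12n^3\qquad\text{and}\qquad \rho(G)\leqslant \tfrac13n^3+50n^2.
\]
\end{theorem}

Our second result shows that the degree cannot be lowered again, subject to a standard conjecture on prime values of polynomials, which is stated in Section~\ref{s:lower}.

\begin{theorem}\label{thm:lower}
Assume Schinzel's Hypothesis~H. For every sufficiently large $n$, there is a finite simple group $G$ with $\sigma(G)\leqslant n$ and $\rho(G)\geqslant n^3/16$. Hence $R(n)$ has order of magnitude $n^3$.
\end{theorem}

Theorem~\ref{thm:upper} is unconditional. We have not been able to remove the hypothesis from Theorem~\ref{thm:lower}, and we explain the number-theoretic obstacle at the end of Section~\ref{s:lower}.

One step of our proof echoes the method by which Lee and Popiel~\cite{LP}, building on work of Hagie and Kondrat'ev, recognise three sporadic groups by their prime graphs. They force new element orders in an unknown extension by showing, inside well-understood subgroups, that certain elements have fixed points on a chief factor. We find fixed points on non-abelian chief factors, and repeat the step along a whole chief series. One element of $G$ then collects primes from all the non-abelian composition factors at once, so the number of these factors does not enter the leading term of the bound.

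\begin{table}[ht]
\small
\begin{tabular}{lll}
\toprule
Function & Upper bound & Reference\\
\midrule
$s(n)$ & $n(n+3)/2$ & Zhang~\cite{Zhang}\\
 & $(4+o(1))n$ & Keller~\cite{Keller}\\
 & $17n/3$ & Yang~\cite{Yang}\\
 & $5n$ & stated in \cite{BKT}; proof completed in \cite{JK}\\
\midrule
$R(n)$ & superexponential & Zhang~\cite{Zhang}\\
 & $O(n^4\log n)$ & Moret\'o~\cite{Moreto}\\
 & $210n^4$ & Hung and Yang~\cite{HY}\\
 & $141n^4$ & Bellotti, Keller and Trudgian~\cite{BKT}\\
 & $12n^3$ & Theorem~\ref{thm:upper}\\
\bottomrule
\end{tabular}
\caption{Upper bounds in the $\rho$--$\sigma$ problem for element orders.}
\label{tab:known}
\end{table}

\section{Proof of Theorem~\ref{thm:upper} --- fixed points on chief factors}\label{s:fixed}

It is known that $R(1)\leqslant4$ (see \cite{HY}), so we fix a finite group $G$ with $n=\sigma(G)\geqslant2$. Every section $X$ of $G$ satisfies $\sigma(X)\leqslant n$. We shall often use the fact that a finite abelian group $A$ has an element $a$ with $\pi(a)=\pi(A)$.

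Let $\mathcal S$ be a set of representatives for the isomorphism types of non-abelian composition factors of $G$, and put
\[
\Omega=\bigcup_{S\in\mathcal S}\pi(\Out(S)).
\]
Primes outside $\Omega$ that come from different composition factors can be combined freely, whatever the extensions involved.

\begin{proposition}\label{prop:combine}
For each $S\in\mathcal S$, let $x_S\in S$ satisfy $\pi(x_S)\cap\Omega=\varnothing$. Then there exists $g\in G$ with $\pi(g)=\bigcup_{S\in\mathcal S}\pi(x_S)$.
\end{proposition}

To prove this, first consider a single step. Let $N$ be a minimal normal subgroup of a finite group $X$, let $\bar g\in X/N$, and write $\tau=\pi(\bar g)$. Taking the $\tau$-part of any preimage of $\bar g$, we obtain a preimage $g$ with $\pi(g)=\tau$. Suppose that $N$ is a direct power of a non-abelian simple group $S$, and that no prime in $\tau$ divides $|\Out(S)|$. We claim that $\bar g$ has a preimage $h$, with $\pi(h)=\tau$, whose fixed points on $N$ include a subgroup isomorphic to $S$.

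Let $S_1,\dots,S_t$ be an orbit of $\langle g\rangle$ on the simple factors of $N$, numbered so that $S_i^g=S_{i+1}$ for $i<t$. The automorphism of $S_1$ induced by $g^t$ has order coprime to $|\Out(S)|$, so it is conjugation by some $y\in S_1$. Put $k=y^{-1}g$. Since $y$ centralises $S_2,\dots,S_t$, we have
\[
a^{k^t}=(a^{y^{-1}})^{g^t}=a\qquad\text{for all }a\in S_1.
\]
Therefore $k$ centralises the diagonal subgroup
\[
D=\{a\,a^k\cdots a^{k^{t-1}}:a\in S_1\}\cong S.
\]
The $\tau$-part $h$ of $k$ also centralises $D$ and maps to $\bar g$, so the claim holds. It follows that, for any $x\in D$, the abelian group $\langle h,x\rangle$ has an element whose set of prime divisors is $\tau\cup\pi(x)$.

Now take a chief series $G=G_0>\dots>G_l=1$, and construct an element of each $G/G_i$ in turn, beginning with the identity of $G/G_0$. At an abelian chief factor, lift the current element without changing its set of primes. At a chief factor that is a power of $S\in\mathcal S$, use the claim to enlarge this set by $\pi(x_S)$. No prime in $\Omega$ is ever introduced, so the claim always applies. The final element proves Proposition~\ref{prop:combine}.

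Let $E$ be a finite set of primes that contains $\Omega$ and the prime divisors of the orders of all abelian chief factors of $G$. Say that a list of elements of $S\in\mathcal S$ {\em covers} $S$ if each prime in $\pi(S)\setminus E$ divides the order of one of them. Suppose that every $S\in\mathcal S$ is covered by a list $x_{S,1},\dots,x_{S,c}$, with repetitions allowed. After replacing these elements by suitable powers, we may assume that their orders involve no prime in $E$. Apply Proposition~\ref{prop:combine} to the family $(x_{S,j})_{S\in\mathcal S}$ for each $j$. This yields $g_1,\dots,g_c\in G$ such that $\pi(G)\setminus E=\pi(g_1)\cup\dots\cup\pi(g_c)$, and so
\begin{equation}\label{eq:main}
\rho(G)\leqslant |E|+cn.
\end{equation}
In the next two sections we show that both $|E|$ and $c$ can be taken to be $O(n^2)$.

\section{Proof of Theorem~\ref{thm:upper} --- the excluded primes}\label{s:excluded}

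We count the Tits group as sporadic. For each $S\in\mathcal S$ that is neither alternating nor sporadic, we fix one description as a group of Lie type, with field parameter $q=p^f$, where $p$ is prime and $f$ is an integer. We write $\mathrm L_m^+(q)=\mathrm{PSL}_m(q)$ and $\mathrm L_m^-(q)=\mathrm{PSU}_m(q)$, and identify a sign $\varepsilon$ with $\pm1$. The following facts are standard \cite{Carter,ATLAS}.
\begin{itemize}
\item[(a)] If $S$ is alternating or sporadic, then $|\Out(S)|$ divides $4$. If $S$ is of Lie type, then a prime $r\geqslant5$ dividing $|\Out(S)|$ either divides $f$, or divides $\gcd(m,q-\varepsilon)$ with $S=\mathrm L^\varepsilon_m(q)$.
\item[(b)] If $S$ is of Lie type, then the normaliser $B_S$ of a Sylow $p$-subgroup is solvable. Its order is divisible by $p$ and by all odd primes dividing $q-1$. If $S=\mathrm L_m^\varepsilon(q)$ with $m\geqslant5$, then its order is divisible by $q-\varepsilon$.
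\end{itemize}
We also recall Zsigmondy's theorem~\cite{Zsig}: for integers $b\geqslant2$ and $e\geqslant3$ with $(b,e)\neq(2,6)$, there is a prime modulo which $b$ has order $e$. Any such prime is odd.

First consider the alternating factors. Let $m_0$ be the largest degree of an alternating group in $\mathcal S$, with $m_0=3$ if there is none, and let $E_1$ be the set of primes up to $m_0$. Let $x$ be the $(n+2)$nd prime. A product of disjoint cycles whose lengths are the first $n+1$ odd primes cannot lie in $\mathrm A_{m_0}$, so $m_0<(n+1)x$. By \cite{RS}, the number of primes up to $y$ is less than $1.26y/\log y$ for $y>1$, and greater than $y/\log y$ for $y\geqslant17$. The second estimate also holds for $y\in\{7,11,13\}$, so $x/\log x<n+2$. The first then gives
\begin{equation}\label{eq:E1}
|E_1|\leqslant1.26(n+1)(n+2)\leqslant4n^2.
\end{equation}

Next, we claim that $G$ has a solvable subgroup $H$ such that $\pi(H)$ contains the primes of all abelian chief factors of $G$, and contains $\pi(B_S)$ for all $S\in\mathcal S$ of Lie type. This is a routine application of the Frattini argument. Let $N$ be a minimal normal subgroup of $G$, and by induction let $X/N$ be such a subgroup of $G/N$. If $N$ is abelian, take $H=X$. If $N\cong S^k$ with $S$ of Lie type in characteristic $p$, take $H=N_X(T)$ for a Sylow $p$-subgroup $T$ of $N$; then $X=NH$ and $H\cap N\cong B_S^k$. Otherwise, take $H$ minimal subject to $X=NH$; then $H\cap N$ lies in the Frattini subgroup of $H$, and so is nilpotent. In each case $H/(H\cap N)\cong X/N$, and the claim follows. Put $E_2=\pi(H)$, so that $|E_2|\leqslant s(n)$.

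Finally, let $E_3$ be the set of primes $r\geqslant5$ that divide $f$ for some $S\in\mathcal S$ of Lie type with parameter $q=p^f$. For each $r\in E_3$, choose such an $S$, and a prime $\ell$ modulo which $p$ has order $r$. Then $\ell$ is odd and divides $q-1$, so by (b) the distinct primes $p$ and $\ell$ both lie in $E_2$. The pair $(p,\ell)$ determines $r$, and hence $|E_3|\leqslant s(n)(s(n)-1)$.

Set $E=E_1\cup E_2\cup E_3$. Since $2,3\in E_1$, facts (a) and (b) show that $\Omega\subseteq E$. Thus $E$ has the properties required in Section~\ref{s:fixed}, and by \eqref{eq:E1},
\begin{equation}\label{eq:E}
|E|\leqslant s(n)^2+4n^2.
\end{equation}

\section{Proof of Theorem~\ref{thm:upper} --- covering the simple groups}\label{s:cover}

We claim that every $S\in\mathcal S$ is covered by at most
\begin{equation}\label{eq:c}
c(n)=\tfrac13(n^2+13n+51)
\end{equation}
elements. Note that $c(n)\geqslant27$. The facts about tori used below can be found in \cite[Chapter~25]{MT}. Bounding the rank of $S$ by means of Zsigmondy's theorem follows the earlier treatments of simple groups in \cite{HY,Moreto}.

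If $S$ is alternating, then $\pi(S)\subseteq E$, and if $S$ is sporadic, then $|\pi(S)|\leqslant15$. A Suzuki or Ree group has at most $11$ classes of maximal tori, so it is covered by one element from each class of tori and an element of order $p$. For any other exceptional group, the order of the simply connected version is a power of $q$ times a product of terms $\Phi_e(q)^{a_e}$, where $\Phi_e$ is the $e$th cyclotomic polynomial and at most $17$ values of $e$ occur. Each term is the order of a torus, and the centre has order at most $3$, so $18$ elements suffice. This leaves the classical groups.

Suppose that $S=\mathrm L^\varepsilon_m(q)$, and put $u=\varepsilon q$. Every prime in $\pi(S)\setminus\{p\}$ divides $u^d-1$ for some $d\leqslant m$. The group $\mathrm{SL}^\varepsilon_m(q)$ has a cyclic subgroup of order $|u^m-1|/|u-1|$. It also contains $\mathrm{GL}^\varepsilon_{m-1}(q)$, and hence a direct product of cyclic groups of orders $|u^{d_i}-1|$ whenever $\sum d_i\leqslant m-1$. Its centre has order $\gcd(m,u-1)$, whose prime divisors lie in $E$. Let
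\[
I=\{d\in\mathbb Z:(m-1)/2<d\leqslant m-1\}.
\]
Then $|I|\leqslant m/2$, and every positive integer up to $m-1$ has a multiple in $I$. So $S$ is covered by the images of elements of orders $p$, $|u^m-1|/|u-1|$ and $|u^d-1|$ for $d\in I$. There are at most $m/2+2$ of these.

To bound $m$, put $a=\lceil(n+4)/2\rceil$, and suppose that $a(3a+1)/2\leqslant m-1$. We may then take $a+1,\dots,2a$ as the $d_i$, obtaining an element of $\mathrm{SL}_m^\varepsilon(q)$ whose order is divisible by $u^e-1$ for all $e\leqslant2a$. For every $e\geqslant3$, with at most one exception, there is a prime modulo which $u$ has order $e$. (If $u=-q$, apply Zsigmondy's theorem to $q$ with exponent $2e$, $e/2$ or $e$, according as $e$ is odd, twice an odd number, or divisible by $4$.) These primes do not divide $u-1$, so they divide the order of the image of our element in $S$. Hence $\sigma(S)\geqslant2a-3>n$, which is impossible. Therefore $m\leqslant a(3a+1)/2$, and since $a\leqslant(n+5)/2$,
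\[
m/2+2\leqslant\tfrac1{16}(3n^2+32n+117)\leqslant c(n).
\]

Now suppose that $S$ is $\mathrm{PSp}_{2m}(q)$, $\Omega_{2m+1}(q)$ or $\mathrm{P}\Omega^\pm_{2m}(q)$. If $\sum d_i\leqslant m-1$, then for any choice of signs the isometry group of the natural module contains a direct product of cyclic groups of orders $q^{d_i}\pm1$. The odd part of this product embeds in $S$. If an odd prime divides $q^d\pm1$ for some $d\leqslant m-1$, then it divides $q^d\pm1$ for some $d\in I$: when $d\notin I$, use the fact that $2d$ has a multiple in $I$. So at most $m$ elements account for all these primes. The remaining odd primes in $\pi(S)\setminus\{p\}$ divide the orders of at most two cyclic tori, of orders $q^m\pm1$. Including an element of order $p$, we can cover $S$ with at most $m+3$ elements.

This time put $a=\lceil(n+4)/3\rceil$, and suppose that $a(3a+1)\leqslant m-1$. We may then use both $q^d-1$ and $q^d+1$ for every $d$ with $a<d\leqslant2a$. This gives an element of $S$ whose order is divisible by every prime modulo which $q$ has order $e$, where either $3\leqslant e\leqslant2a$, or $e$ is even and $2a<e\leqslant4a$. There are $3a-2$ such values of $e$, so Zsigmondy's theorem gives $\sigma(S)\geqslant3a-3>n$, which is again impossible. Therefore $m\leqslant a(3a+1)\leqslant(n+6)(n+7)/3$, and $m+3\leqslant c(n)$. The claim is proved.

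Combining \eqref{eq:main}, \eqref{eq:E} and \eqref{eq:c}, we obtain
\begin{equation}\label{eq:final}
\rho(G)\leqslant s(n)^2+\tfrac13n^3+\tfrac{25}3n^2+17n.
\end{equation}
We now insert the bounds $s(n)\leqslant17n/3$ of Yang~\cite{Yang} and $s(n)\leqslant n(n+3)/2$ of Zhang~\cite{Zhang}. Since $n\geqslant2$ and $\frac{289}9+\frac{25}3+\frac{17}2<50$, the first gives $\rho(G)\leqslant\frac13n^3+50n^2$. If $n=2$, then the second gives $s(n)\leqslant5$, so $\rho(G)\leqslant95<12n^3$. If $n\geqslant3$, then $s(n)^2\leqslant4n^3$, by Zhang's bound for $n\leqslant9$ and Yang's for $n\geqslant9$. In this case \eqref{eq:final} yields
\[
\rho(G)\leqslant\left(4+\tfrac13+\tfrac{25}9+\tfrac{17}9\right)n^3=9n^3.
\]
This completes the proof of Theorem~\ref{thm:upper}.

\section{Proof of Theorem~\ref{thm:lower}}\label{s:lower}

Hypothesis~H \cite{SS} concerns a finite list of non-constant irreducible polynomials in $\mathbb Z[t]$ with positive leading coefficients, such that no prime divides the value of their product at every integer. It asserts that the polynomials are simultaneously prime at infinitely many positive integers. We use it to choose a prime $q$ for which $\Phi_d(q)$ has many prime divisors when $m/2<d\leqslant m$, and very few when $d\leqslant m/2$. An element of $\mathrm{PSL}_m(q)$ can involve at most one of the large values of $d$.

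Fix a large integer $m$. For $m/2<d\leqslant m$, put
\[
w_d=\left\lfloor2\sqrt m-2\sqrt{m-d}\right\rfloor.
\]
By Dirichlet's theorem, we can choose pairwise disjoint sets $Q_d$, where $Q_d$ consists of $w_d$ primes that exceed $m^2$ and are congruent to $1$ modulo $d$. Let $P$ consist of these primes and all primes up to $m^2$. By the Chinese remainder theorem, there is an integer $b\geqslant2$ that is a primitive root modulo each prime up to $m^2$, and has order $d$ modulo each prime in $Q_d$. For $1\leqslant e\leqslant m$, let $k_e$ be the largest divisor of $\Phi_e(b)$ whose prime factors all lie in $P$. Define
\[
M=\prod_{\ell\in P}\ell\cdot\prod_{e=1}^mk_e,\qquad
F_0(t)=b+Mt,\qquad F_e(t)=\frac{\Phi_e(b+Mt)}{k_e}\quad(1\leqslant e\leqslant m).
\]

These polynomials have integer coefficients and positive leading coefficients, and are irreducible over $\mathbb Q$. Modulo a prime in $P$, each is a non-zero constant. Modulo a prime $\ell\notin P$, their product is a non-zero polynomial of degree at most $1+m(m+1)/2\leqslant m^2<\ell$, so it does not vanish at every residue. Thus the product has no fixed prime divisor; in particular, each $F_e$ is irreducible in $\mathbb Z[t]$. Hypothesis~H provides $t$ such that $q=F_0(t)$ and all the numbers $\ell_e=F_e(t)$, $1\leqslant e\leqslant m$, are prime.

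Let $G=\mathrm{PSL}_m(q)$. Each prime in $Q_d$ divides $q^d-1$ but not $q-1$, and so divides $|G|$. Hence, as $m\to\infty$,
\begin{equation}\label{eq:rho}
\rho(G)\geqslant\sum_{m/2<d\leqslant m}w_d\sim2m^{3/2}\int_{1/2}^1\left(1-\sqrt{1-x}\right)dx=\left(1-\frac{\sqrt2}3\right)m^{3/2}.
\end{equation}

We next claim that
\begin{equation}\label{eq:sigma}
\sigma(G)\leqslant(2+o(1))\sqrt m.
\end{equation}
Let $g\in\mathrm{GL}_m(q)$, and let $d_1\geqslant d_2\geqslant\cdots$ be the degrees of the irreducible factors of its characteristic polynomial, so that $\sum d_i=m$. A prime $\ell\in\pi(g)\setminus\{q\}$ divides $q^{d_i}-1=\prod_{e\mid d_i}k_e\ell_e$ for some $i$. Since $q\equiv b\pmod M$, one of the following holds:
\begin{itemize}
\item[(i)] $\ell\leqslant m^2$, and $\ell-1$ divides some $d_i$;
\item[(ii)] $\ell=\ell_e$, where $e$ divides some $d_i$;
\item[(iii)] $d_1>m/2$ and $\ell\in Q_{d_1}$.
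\end{itemize}

To count these primes, observe that a positive integer $d$ has at most $d/z$ divisors greater than $z$, because their cofactors are less than $d/z$. Consequently, given positive integers with sum $y$, at most $y/z$ integers greater than $z$ divide one of them. Taking $z=\sqrt y$, we see that they have at most $2\sqrt y$ distinct divisors altogether.

Apply the first observation with $z=\sqrt{m\log m}$. There are $O(z/\log z)$ primes $\ell\leqslant z+1$, and at most $m/z$ larger primes of type (i). So there are $o(\sqrt m)$ primes of type (i). If $d_1\leqslant m/2$, then there are at most $2\sqrt m$ primes of type (ii) and none of type (iii). If $d_1>m/2$, then $d_1$ has $o(\sqrt m)$ divisors and the other $d_i$ sum to $m-d_1$. The number of primes of types (ii) and (iii) is then at most
\[
o(\sqrt m)+2\sqrt{m-d_1}+w_{d_1}\leqslant(2+o(1))\sqrt m.
\]
The error terms depend only on $m$, so \eqref{eq:sigma} follows.

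Given a large integer $n$, take $m=\lfloor(0.499n)^2\rfloor$. Then $\sigma(G)\leqslant n$ by \eqref{eq:sigma}, and $\rho(G)\geqslant n^3/16$ by \eqref{eq:rho}, because $(1-\sqrt2/3)(0.499)^3>0.065$. Together with Theorem~\ref{thm:upper}, this proves Theorem~\ref{thm:lower}.

We finish by explaining why some arithmetic input is unavoidable. If $m$ is the largest parameter of a classical composition factor of an arbitrary finite group $G$ (or $0$ if there is none), and $n=\sigma(G)$, then Sections~\ref{s:fixed}--\ref{s:cover} show that
\[
\rho(G)\leqslant37n^2+n\max\{18,m+3\}.
\]
Groups with $\rho(G)\geqslant n^{2+\delta}$, for a fixed $\delta>0$ and arbitrarily large $n$, must therefore have $m\geqslant\frac12n^{1+\delta}$ once $n$ is large. By the description of tori in Section~\ref{s:cover}, the corresponding field size $q$ is such that $q^d-1$ has at most $n+\log_2m=O(m^{1/(1+\delta)})$ prime divisors for every $d<m/2$. We do not know an unconditional construction of such prime powers $q$.

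\end{document}
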